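# Optimal families of intertwining operators of the quantum Teichmüller space

Claude

*Autonomous unpublished manuscript*

## Abstract

In [BBL07] one distinguished intertwining operator was attached to every pair of isomorphic local representations of the quantum Teichmüller space, $q^2$ being a primitive $N$-th root of unity. Mazzoli [Maz16] corrected this statement: the Fusion and Composition properties force a whole affine space over $H_1(S;\mathbb Z_N)$, that is, $N^{2g+p-1}$ operators on a closed surface of genus $g$ with $p$ punctures. We improve his theorem in two ways. First, we remove its genericity hypothesis on the holonomy. Second, we determine how many operators are needed if Fusion is replaced by continuity on the resulting moduli space. For every $N$, and with the only exception of the thrice-punctured sphere, the answer is exactly $N^{p-1}$. We also find the exact minimum among the subfamilies of Mazzoli's family, with and without mapping class group equivariance. In particular, one of his operators can be selected continuously, equivariantly and compatibly with composition if and only if $p=1$ and $N$ is odd.

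# Introduction

The quantum Teichmüller space of a punctured surface $S$ goes back to Chekhov and Fock [CF99] and to Kashaev [Kas98]. In the version of [Liu09], every ideal triangulation $\lambda$ carries a quantum torus $\mathcal T_\lambda$, the *Chekhov-Fock algebra*. The fraction rings of these algebras are related by coordinate changes $\Phi_{\lambda\lambda'}$.

When $q^2$ has order $N$, Bai, Bonahon and Liu [BBL07] built the *local representations* of $\mathcal T_\lambda$ by gluing irreducible representations of the triangles. Such a representation is classified by its holonomy, given in shear-bend coordinates, and by a scalar called the load. It is usually reducible, so its intertwining operators are not unique, and one has to select some of them. The holonomy is *generic* if no essential simple arc between punctures is developed with coinciding endpoints. In this language, the main result of [Maz16] is the following.

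**Theorem** ([Maz16, Theorem 4.1]). *Let $\rho,\rho'$ be local representations of $\mathcal T_\lambda,\mathcal T_{\lambda'}$ on $V,V'$, with the same load and the same generic holonomy. There is a set $\mathscr L^{\rho\rho'}$ of isomorphisms $V'\to V$, taken up to scalars, such that:*

INTERTWINING: $L\rho'(\cdot)L^{-1}=\rho\circ\Phi_{\lambda\lambda'}$ *for all* $L\in\mathscr L^{\rho\rho'}$;

ACTION: $H_1(S;\mathbb Z_N)$ *acts freely and transitively on* $\mathscr L^{\rho\rho'}$;

FUSION PROPERTY: *if $S$ is obtained from $R$ by gluing boundary edges, and $\rho,\rho'$ are the fusions of such a pair $\eta,\eta'$ on $R$, then $\mathscr L^{\eta\eta'}\subseteq\mathscr L^{\rho\rho'}$, equivariantly for $H_1(R;\mathbb Z_N)\to H_1(S;\mathbb Z_N)$;*

COMPOSITION PROPERTY: $\mathscr L^{\rho\rho'}\circ\mathscr L^{\rho'\rho''}\subseteq\mathscr L^{\rho\rho''}$, *and* $(c\cdot L)(d\cdot M)=(c+d)\cdot(LM)$.

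This leaves two questions. The first concerns genericity, which removes infinitely many hypersurfaces from the space of holonomies and is not preserved by fusion [Maz16, Remark 1.30]. It is used because the operators are built one flip at a time. However, both $\rho$ and $\rho'$ may exist while *every* sequence of flips from $\lambda$ to $\lambda'$ degenerates (Example 2.1). We show that the hypothesis is unnecessary.

**Theorem A.** *The theorem above holds for all pairs $\rho,\rho'$ with the same load and the same holonomy, generic or not. This class of pairs is closed under fusion. The sets $\mathscr L^{\rho\rho'}$ are the unique continuous extension of those of [Maz16], and each of them is a basis of the space of all intertwining maps.*

The second question concerns the number of operators. By [Maz16, Theorem 4.2], Fusion allows no smaller family. Invariants of diffeomorphisms, on the other hand, only need Composition and equivariance, and they are finer when the family is smaller.

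Let $\mathcal X$ be the complex manifold of all pairs (holonomy, load) of local representations. A *system of degree $k$* consists of continuous local families of local representations covering $\mathcal X$, together with $k$ intertwining operators between any two of them, depending continuously on the point and closed under composition. It is a *subsystem of $\mathscr L$* if its operators are among those of Theorem A. It is *natural* if it is equivariant under the mapping classes that are the identity near the punctures. See Definition 3.1 for details.

**Theorem B.** *Let $S$ be a closed surface of genus $g$ with $p\ge1$ punctures, with $\chi(S)<0$ and $(g,p)\neq(0,3)$. Let $N\ge 2$, and let $N_2$ be the largest power of $2$ dividing $N$.*

1. *The least degree of a system is $N^{p-1}$. For odd $N$, it is attained by a natural system.*
2. *The least degree of a subsystem of $\mathscr L$ is $N^{p-1}N_2^{2g}$.*
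3. *The least degree of a natural subsystem of $\mathscr L$ is $N_2^{2g}$ if $p=1$, and $N^{2g+p-1}$ if $p\ge2$.*

The lower bound in (1) allows arbitrary intertwining operators. So a single operator can be selected if and only if $p=1$. It can be selected naturally inside $\mathscr L$ if and only if, in addition, $N$ is odd. For even $N$ we do not determine the least degree of natural systems outside $\mathscr L$.

Several earlier works select operators when $N$ is odd. Baseilhac and Benedetti [BB18] obtained elements of $\mathscr L$ from quantum shape parameters on a layered mapping torus. Ishibashi [Ish25, Ish26] used a compatible choice of $N$-th roots over a generic point. Garoufalidis and Yu [GY26] treated decorated generic boundary-parabolic characters with trivial load. Theorem B measures what is lost when such choices have to be made over the whole moduli space.

The lattice $\mathsf K_\lambda$ and the homology operators of Section 1 are essentially due to Kashaev [Kas98]. For odd $N$, the resulting decomposition of local representations is in [Tou18, Ish25, GY26]. Theorem A relies on the quantum Laurent phenomenon [BZ05] and on $N$-th powers of cluster variables, as in [FG09, NTY20]. Bounding ranks by the integrality of twisted Chern characters is a method familiar from the period-index problem, see [Hot23].

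We prove Theorem A in Section 2. The systems are constructed in Section 3, and the lower bounds are proved in Sections 4 and 5. Section 6 gives the application to diffeomorphisms.

# 1 Preliminaries

We write $S=\overline S\setminus P$, where $\overline S$ is compact and oriented and the finite set $P$ meets every boundary component. We assume that $S$ has an ideal triangulation, and we allow self-folded triangles. We take $S$ connected; a disconnected surface is treated one component at a time, by tensor products.

Throughout, $N\ge2$, $q^2$ has order $N$ and $q^N=(-1)^{N+1}$. In particular $q^{N^2}=1$. We set $H=H_1(S;\mathbb Z_N)$.

## 1.1 The Chekhov-Fock algebra

Fix $q^{1/2}$. For a lattice $\mathsf B$ with a skew form $\sigma$ with values in $\frac12\mathbb Z$, let $\mathbb C_q[\mathsf B]$ be the algebra with basis $(X^v)_{v\in\mathsf B}$ and product $X^uX^v=q^{\sigma(u,v)}X^{u+v}$.

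Let $\mathsf S_\lambda$ be freely generated by the sides of the $m$ triangles of $\lambda$. If $s_1,s_2,s_3$ are the sides of a triangle $T$ in clockwise order, set $\sigma(s_i,s_{i+1})=1$ and $1_T=s_1+s_2+s_3$. Sides of different triangles are orthogonal.

We identify an edge with the sum of the sides lying on it. The edges span a sublattice $\mathsf E_\lambda$, and $\mathcal T_\lambda=\mathbb C_q[\mathsf E_\lambda]$. The sum $\mathbf 1=\sum_T1_T$ of all the edges lies in the radical of $\sigma$.

The elements $X^{\mathbf 1}$ and $X^{Nv}$, for $v\in\mathsf E_\lambda$, are central. The characters of the algebra they generate form a torus $\mathcal X_\lambda$, with character lattice $\mathsf E_\lambda+\mathbb Z\mathbf 1/N$. For $x\in\mathcal X_\lambda$, the value of $X^{Nv}$ is written $x(v)$, and the value of $X^{\mathbf 1}$ is the load. The quotient $\mathcal T_\lambda(x)$ of $\mathcal T_\lambda$ at $x$ is a twisted group algebra of $\mathsf E_\lambda/(N\mathsf E_\lambda+\mathbb Z\mathbf 1)$, so it is semisimple.

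If $\partial S=\emptyset$, then by [BL07, Proposition 5] the lattice $\mathsf E_\lambda$ has a basis
$$a_1,b_1,\dots,a_d,b_d,\ r_1,\dots,r_{p-1},\ \mathbf 1,\qquad d=3g-3+p.\tag{1}$$
Its only non-zero pairings are $\sigma(a_i,b_i)=2$ for $i\le g$ and $\sigma(a_i,b_i)=1$ for $i>g$.

## 1.2 The coordinate changes

Let $\lambda'$ be obtained from $\lambda$ by flipping an edge $e$ to $e'$. Number the sides $s_1,\dots,s_4$ of the square so that $\sigma(s_i,e)=(-1)^{i+1}$. Put
$$\tau(e')=-e,\qquad\tau(s_2)=s_2+e,\qquad\tau(s_4)=s_4+e,$$
and let $\tau$ fix every other side not lying on the diagonal. This gives an isometry $\mathsf E_{\lambda'}\to\mathsf E_\lambda$ preserving $\mathbf 1$.

An *extension* of $\mathsf E_\lambda$ is a lattice $\mathsf B\supseteq\mathsf E_\lambda$ with a skew form extending $\sigma$, such that $\sigma(\mathsf B,\mathsf E_\lambda)\subseteq\mathbb Z$. For $0\ne c\in\mathsf E_\lambda$, conjugation by the quantum dilogarithm gives an automorphism $\psi_c$ of the fraction ring of $\mathbb C_q[\mathsf B]$. It is determined by
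$$\psi_c(X^v)=X^v\prod_{j=1}^{\sigma(v,c)}(1+q^{1-2j}X^c)\qquad\text{when }\sigma(v,c)\ge0.$$
The formulas of [Liu09] and [Maz16, Theorem 1.22] say that $\Phi_{\lambda\lambda'}=\psi_e\circ\tau$. From the definition of $\psi_c$ we get
$$\psi_c\psi_{-c}(X^v)=X^{v+\sigma(v,c)c},\qquad\psi_c(X^{Nv})=X^{Nv}(1+X^{Nc})^{\sigma(v,c)}.\tag{2}$$

**Definition 1.1.** A *lift* of a flip is a map $\psi_e\circ\tilde\tau$, where $\tilde\tau\colon\mathsf B'\to\mathsf B$ is an isometry between extensions that restricts to $\tau$. For arbitrary $\lambda,\lambda'$, a lift of $\Phi_{\lambda\lambda'}$ is a composition of such maps along a sequence of flips.

Every extension has lifts along every sequence: keep $\mathsf B$ and embed the new edge lattice by $\tau$. The inverse of a lift is a lift, by the first formula in (2) and the equality $\Phi_{\lambda'\lambda}=\Phi_{\lambda\lambda'}^{-1}$.

By the second formula, $\Phi_{\lambda\lambda'}$ induces a birational map $x\mapsto x'$ from $\mathcal X_\lambda$ to $\mathcal X_{\lambda'}$. It preserves the load and is the usual change of shear-bend coordinates. For one flip, with the lattices identified by $\tau$, it reads
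$$x'(v)=x(v)(1+x(e))^{\sigma(v,e)}.\tag{3}$$

A point $x\in\mathcal X_\lambda$ determines a developing map from the ideal vertices of the universal cover to $\mathbb P^1$, up to Möbius transformations. This is what we call its holonomy. After normalizing one triangle, the image of each vertex is represented by a nowhere vanishing vector of Laurent polynomials in the $x(e)$.

For an essential simple arc $\gamma$, let $\Delta_\gamma$ be the determinant of the vectors at the two ends of a lift of $\gamma$. It is defined up to a unit. It is not identically zero, as one sees for positive coordinates, and it is a unit if $\gamma\in\lambda$. Set
$$\Delta=\prod_{\gamma\in\lambda'}\Delta_\gamma,\qquad U_{\lambda\lambda'}=\{\Delta\ne0\}\subseteq\mathcal X_\lambda.$$
We also regard $\Delta$ as a central element of $\mathbb C_q[\mathsf B]$. The following result is proved in Appendix A.

**Proposition 1.2.** *Every lift of $\Phi_{\lambda\lambda'}$ maps $\mathbb C_q[\mathsf B']$ into $\mathbb C_q[\mathsf B][\Delta^{-1}]$.*

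In particular, $x\mapsto x'$ is regular on $U_{\lambda\lambda'}$. By continuity it preserves the holonomy, so it is an isomorphism onto $U_{\lambda'\lambda}$. Gluing the tori $\mathcal X_\lambda$ by these maps gives a connected, possibly non-Hausdorff, complex manifold $\mathcal X$. To have the same load and holonomy means to lie over the same point of $\mathcal X$; this includes the coordinates of the boundary edges, if any.

The generic points, where no $\Delta_\gamma$ vanishes, are dense by Baire's theorem. The maps $\Phi_{\lambda\lambda'}$ glue the algebras $\mathcal T_\lambda(x)$ into a bundle $\mathcal T$ over $\mathcal X$.

## 1.3 Local representations

An irreducible representation $\zeta$ of $\mathbb C_q[\mathsf S_\lambda]$ is a tensor product of $N$-dimensional representations of the triangles. A *gauge transformation* $t\in\operatorname{Hom}(\mathsf S_\lambda/\mathsf E_\lambda,\mathbb C^*)$ acts by $(t\cdot\zeta)(X^v)=t(v)\zeta(X^v)$.

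A *local representation* $\rho$ is an orbit of this action, and the elements of the orbit are its *representatives*. Their common restriction to $\mathcal T_\lambda$ is also called $\rho$. It factors through some $\mathcal T_\lambda(x)$, and we say that $\rho$ *lies over* $x$.

Fix a base triangle $T_0$ and put
$$\mathsf K_\lambda=\mathsf S_\lambda/\langle1_T:T\ne T_0\rangle,\qquad\mathcal K_\lambda=\mathbb C_q[\mathsf K_\lambda].$$
A representative is *normalized* if it factors through $\mathcal K_\lambda$. The form $\sigma$ is unimodular on $\overline{\mathsf K}_\lambda=\mathsf K_\lambda/\mathbb Z\mathbf 1$, which has rank $2m$. Hence the irreducible representations of $\mathcal K_\lambda$ have dimension $N^m$. They are classified by the values of $X^{\mathbf 1}$ and of the $X^{Nv}$.

For a side $s$ and a closed curve $\gamma$, let $[s](\gamma)$ be the algebraic number of times that $\gamma$ enters the triangle through $s$. This identifies $\mathsf S_\lambda/\mathsf E_\lambda$ with the $1$-cochains of the dual graph. The $1_T$ with $T\ne T_0$ become a basis of the coboundaries. So we have an exact sequence
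$$0\to\mathsf E_\lambda\to\mathsf K_\lambda\xrightarrow{[\,\cdot\,]}H^1(S;\mathbb Z)\to0.\tag{4}$$
The torus $\mathbb T=H_1(S;\mathbb C^*)$ therefore acts on $\mathcal K_\lambda$, fixing $\mathcal T_\lambda$. We identify $c\in H$ with the $N$-torsion element $v\mapsto q^{2[v](c)}$ of $\mathbb T$.

For $\gamma\in H_1(S;\mathbb Z)$, define $z_\gamma\in\overline{\mathsf K}_\lambda$ by $\sigma(z_\gamma,v)=[v](\gamma)$. If $c\in H$ is the class of $\gamma$, let $B_\rho(c)$ be the operator $\zeta(X^{z_\gamma})$, taken up to scalars. It depends only on $\rho$ and $c$, and it conjugates every representative $\zeta$ to $c\cdot\zeta$.

**Lemma 1.3.** *Let $\rho$ be a local representation on $V$, lying over $x$.*

1. *The normalized representatives of $\rho$ form a $\mathbb T$-torsor. Those isomorphic to a given irreducible representation of $\mathcal K_\lambda$ over $x$ form exactly one $H$-orbit.*
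2. *The $B_\rho(c)$, for $c\in H$, form a basis of the commutant of $\rho$. Moreover $\operatorname{tr}\rho(X^v)=0$ for $v\in\mathsf E_\lambda\setminus(N\mathsf E_\lambda+\mathbb Z\mathbf 1)$.*
3. *If $\partial S=\emptyset$, then $[z_\gamma]=\pm2\gamma$ in $H^1(S;\mathbb Z)\cong H_1(\overline S,P;\mathbb Z)$. The commutator of $B_\rho(c)$ and $B_\rho(c')$ is $\beta(c,c')=q^{\pm4\,c\cdot c'}$. Every simple $\mathcal T_\lambda(x)$-module occurs in $V$ with multiplicity*
$$\nu=(N/\gcd(N,2))^g.$$

*Proof.* (1) The first assertion follows from the description of $\mathsf S_\lambda/\mathsf E_\lambda$. By (4), the central characters of $\mathcal K_\lambda$ over $x$ also form a $\mathbb T$-torsor. Replacing $\zeta$ by $t\cdot\zeta$ translates the central character by $t^N$, and $t\mapsto t^N$ is onto with kernel $H$.

(2) The operators $\zeta(X^v)$, for $v\in\overline{\mathsf K}_\lambda/N\overline{\mathsf K}_\lambda$, form a basis of $\operatorname{End}V$, and they are traceless for $v\neq0$. By (4), $\mathsf E_\lambda/\mathbb Z\mathbf 1$ is a direct summand of $\overline{\mathsf K}_\lambda$. Its orthogonal modulo $N$ consists of the $|H|$ classes $z_\gamma$. Both assertions follow.

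(3) Up to a global sign, duality sends $[s]$ to the side $s$ with its boundary orientation. Represent $\gamma$ by a path without backtracking in the dual graph. If it enters a triangle through $s_1$ and leaves through $s_2$, this passage contributes $v_1-v_2=\sigma(s_3,v)$ to $[v](\gamma)$. The opposite passage contributes $-\sigma(s_3,v)$.

So $z_\gamma$ is the signed sum of the uncrossed sides. The signs orient them all along $\gamma$ or all against it. Those on the left of $\gamma$ form a cycle homologous to $\gamma$ in $\overline S$, and so do those on the right. This gives $[z_\gamma]$, and hence $\beta$.

By (2), the commutant is a twisted group algebra of $H$ with commutator $\beta$. Since $q^4$ has order $N/\gcd(N,2)$, its simple modules have dimension $\nu$. These are the multiplicity spaces of $V$. Every simple $\mathcal T_\lambda(x)$-module occurs, because by (2) the character of $V$ is proportional to the regular one. $\square$

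# 2 The definition for arbitrary holonomy

We recall how the sets of [Maz16, Section 2] are defined over a generic point.

- If $\lambda=\lambda'$, they consist of the isomorphisms between a representative of $\rho'$ and a representative of $\rho$.
- For a flip at $e$, cut $S$ along all the other edges, obtaining triangulations $\mu,\mu'$. The set consists of the isomorphisms from $\zeta'|_{\mathcal T_{\mu'}}$ to $\zeta|_{\mathcal T_\mu}\circ\Phi_{\mu\mu'}$, where $\zeta,\zeta'$ run over the representatives.

In all cases the action is $c\cdot L=L\,B_{\rho'}(c)^{-1}$ [Maz16, Lemma 4.3].

Consider a flip. If the base triangle is outside the square, keep it. Otherwise take one of the two new triangles as base triangle. In either case, the relations $1_T=0$ let us eliminate the two sides on the diagonal in favour of $e$. Thus $\mathsf K_\lambda$ is the quotient of $\mathsf E_\mu$ by the vectors $\mathbf 1$ of those pieces of the cut surface that do not contain the base triangle. The same holds for $\mathsf K_{\lambda'}$.

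It follows that $\tau$ induces an isometry $\mathsf K_{\lambda'}\to\mathsf K_\lambda$. It commutes with $[\,\cdot\,]$, because it changes each side by a multiple of $e$. So $\Phi_{\mu\mu'}$ descends to a $\mathbb T$-equivariant lift of the flip.

Let $w$ be a sequence of flips from $\lambda$ to $\lambda'$, with such a choice of base triangles. By Proposition 1.2 we obtain a $\mathbb T$-equivariant homomorphism
$$\Theta_w\colon\mathcal K_{\lambda'}\to\mathcal K_\lambda[\Delta^{-1}]$$
extending $\Phi_{\lambda\lambda'}$. For $\rho,\rho'$ over the same point of $\mathcal X$, we define
$$\mathscr L_w^{\rho\rho'}=\{L:\ L\zeta'(\cdot)L^{-1}=\zeta\circ\Theta_w\text{ for some normalized representatives }\zeta,\zeta'\}/\mathbb C^*.$$

A family of local representations is *continuous* if it locally has continuous representatives. A family of finite sets of projective operators is *continuous* if it is locally a disjoint union of continuous sections.

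*Proof of Theorem A.* **Intertwining, Action and the basis property.** Fix a normalized $\zeta$. The representation $\zeta\circ\Theta_w$ is defined, because $\Delta(x)\ne0$. It has dimension $N^m$, so it is irreducible. By Lemma 1.3(1), it is isomorphic to the elements of one $H$-orbit of normalized representatives of $\rho'$.

Replacing $(\zeta,\zeta')$ by $(t\cdot\zeta,t\cdot\zeta')$ does not change $L$, so a single $\zeta$ gives all of $\mathscr L_w^{\rho\rho'}$. Hence this set is one free orbit of the action $c\cdot L=LB_{\rho'}(c)^{-1}$. Its elements intertwine $\rho'$ with $\rho\circ\Phi_{\lambda\lambda'}$, and by Lemma 1.3(2) they form a basis of the intertwining maps. Equivariance and Schur's lemma also give
$$L\,B_{\rho'}(c)=B_\rho(c)\,L.\tag{5}$$

**Continuity.** In a continuous family, $\zeta$ can locally be normalized continuously. The equation for $t^N$ in Lemma 1.3(1) can locally be solved continuously. Finally, the isomorphism between two continuous families of isomorphic irreducible representations is projectively continuous. So $\mathscr L_w$ is continuous.

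**Generic points.** Suppose that $x$ is generic. Along $w$, choose normalized representations $\zeta=\zeta_0,\dots,\zeta_n=\zeta'$, each isomorphic to the previous one composed with the lift of the flip. Each of these isomorphisms belongs to Mazzoli's set for that flip. By his Composition property, their product belongs to his set $\mathscr L^{\rho\rho'}$. It also belongs to $\mathscr L_w^{\rho\rho'}$. Both sets are orbits of the same action, so they are equal.

**Independence of $w$ and Composition.** By rescaling the generators, finitely many local representations over $x$ can be extended to continuous families over a neighbourhood of $x$. On the dense set of generic points, $\mathscr L_w$ is independent of $w$ and satisfies the Composition property. By continuity, the same holds at $x$. We set $\mathscr L^{\rho\rho'}=\mathscr L_w^{\rho\rho'}$. Density also shows that this is the only continuous extension.

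**Fusion.** Let $\eta,\eta'$ be local representations for triangulations $\mu,\mu'$ of $R$, lying over the same point. Let $\rho,\rho'$ be their fusions. The developing map of $\rho$ restricts to that of $\eta$ on each piece of $R$. Every edge of $\lambda'$ comes from an edge of $\mu'$, so $\rho$ lies over $U_{\lambda\lambda'}$.

Coordinate changes commute with fusion [Maz16, Theorem 1.22]. Hence $\rho$ and $\rho'$ lie over the same point of $\mathcal X$. Fusion is a surjective homomorphism of tori $\mathcal X_\mu\to\mathcal X_\lambda$, so the generic points with generic image are dense. The equivariant inclusion $\mathscr L^{\eta\eta'}\subseteq\mathscr L^{\rho\rho'}$ holds at these points, and therefore everywhere. $\square$

*Example 2.1.* On the once-punctured torus, use complex Penner coordinates $(a,b,c)$. Up to units, they are the values of $\Delta_\gamma$ on the three edges. A flip replaces $c$ by $(a^2+b^2)/c=Kab-c$, where $K=(a^2+b^2+c^2)/abc$ is invariant. We get the sequence
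$$(1,i,1)\to(1,i,0)\to(-1,i,0)\to(-1,i,-1).$$
Its two ends are non-degenerate. The flip graph is a tree, so every sequence joining them passes through the two degenerate triangulations in the middle. Theorem A still applies.

# 3 Systems of intertwining operators

From now until the end of Section 6 we assume $\partial S=\emptyset$. Let $\Pi\cong\mathbb Z_N^{p-1}$ be the subgroup of $H$ generated by the loops around the punctures. Let $\mathrm{MCG}_\partial(S)$ be the mapping class group of the diffeomorphisms that are the identity on fixed discs around the punctures.

A mapping class $\varphi$ transports a local representation $\rho$ of $\mathcal T_\lambda$ to a local representation $\varphi\rho$ of $\mathcal T_{\varphi(\lambda)}$ on the same space. By construction, $\mathscr L^{\varphi\rho\,\varphi\rho'}=\mathscr L^{\rho\rho'}$.

**Definition 3.1.** A *system of degree $k$* consists of:

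- open sets $O_i\subseteq\mathcal X_{\lambda_i}$, such that for each $\lambda$ those with $\lambda_i=\lambda$ cover $\mathcal X_\lambda$;
- continuous families of local representations $\rho_i(x)$ of $\mathcal T_{\lambda_i}$ on spaces $V_i$, with $\rho_i(x)$ lying over $x\in O_i$;
- for $x\in O_i\cap O_j$, continuous families of sets $\mathscr M_{ij}(x)$ of $k$ projective isomorphisms from $\rho_j(x)$ to $\rho_i(x)\circ\Phi_{\lambda_i\lambda_j}$, with $\mathscr M_{ij}\mathscr M_{jl}\subseteq\mathscr M_{il}$.

It is a *subsystem of $\mathscr L$* if $\mathscr M_{ij}(x)\subseteq\mathscr L^{\rho_i(x)\rho_j(x)}$. It is *natural* if $\mathrm{MCG}_\partial(S)$ acts on the indices in such a way that
$$O_{\varphi i}=\varphi O_i,\qquad\rho_{\varphi i}(\varphi x)=\varphi\rho_i(x),\qquad\mathscr M_{\varphi i,\varphi j}(\varphi x)=\mathscr M_{ij}(x).$$

In any system, $\mathscr M_{ii}(x)$ is a group of order $k$, and $\mathscr M_{ij}=L\mathscr M_{jj}=\mathscr M_{ii}L$ for every $L\in\mathscr M_{ij}$. By Theorem A, $\mathscr L$ itself is a natural system of degree $N^{2g+p-1}$.

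Different indices may carry the same representation. So the definition allows the selection to depend on any auxiliary data that can be chosen continuously near each point.

## 3.1 A subsystem of $\mathscr L$

Let $C\subseteq H$ be a subgroup of odd order. A *$C$-marking* of $\rho$ is a choice of linear operators $u_c$ in the classes $B_\rho(c)$, for $c\in C$, such that
$$u_cu_{c'}=\beta(c,c')^{1/2}u_{c+c'}.$$
Here we take the square root of odd order. Markings exist, because a $\mathbb C^*$-valued $2$-cocycle on a finite abelian group is determined up to coboundary by its commutator. They form a torsor under the characters of $C$, and they can locally be chosen continuously. By (5), the elements of $\mathscr L$ carry markings to markings.

Take for $C$ the odd part of a complement of $\Pi$ in $H$, so that $|C|=(N/N_2)^{2g}$. Take as indices all the continuous families of $C$-marked local representations. Let $\mathscr M_{ij}$ consist of the elements of $\mathscr L$ that carry one marking to the other.

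Conjugation by $B_\rho(c)$ multiplies a marking by the character $\beta(c,\cdot)$. Every character of $C$ has this form, since $\beta$ is non-degenerate on $C$. We have therefore defined a subsystem of degree
$$|H|/|C|=N^{p-1}N_2^{2g}.$$
If $p=1$, then $C$ is the odd part of $H$ and no choice was made. In this case the system is natural, even under the whole mapping class group of $S$.

## 3.2 A natural system for odd $N$

Let $N$ be odd. Remove the discs around the punctures and glue in a sphere with $p$ holes, obtaining a closed surface $\Sigma$ of genus $g+p-1$. The pairing $\beta$ extends to a non-degenerate pairing on $\widehat H=H_1(\Sigma;\mathbb Z_N)\supseteq H$, and $H^\perp=\Pi$.

Let $F$ be the irreducible module for operators $(w_a)_{a\in\widehat H}$ with $w_aw_b=\beta(a,b)^{1/2}w_{a+b}$. It has dimension $N^{g+p-1}$, and $\operatorname{tr}w_a=0$ for $a\ne0$. So it contains each simple module of the twisted group algebra of $H$ exactly once.

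Given an $H$-marking $u$ of $\rho$, put
$$E=\{f\in\operatorname{Hom}(F,V):fw_c=u_cf\text{ for all }c\in H\}.$$
By Lemma 1.3, $E$ contains each simple $\mathcal T_\lambda(x)$-module once. Hence there is an isomorphism of modules $J\colon E\otimes\mathbb C^\nu\to V$. It can locally be chosen continuously, because the space of module homomorphisms has constant dimension. Take as indices the continuous families of triples $(\rho,u,J)$, with $J$ considered up to scalars.

Let $L\in\mathscr L^{\rho_i\rho_j}$. It carries the marking of $j$ to the marking of $i$ multiplied by a character $\chi$ of $H$. The map $f\mapsto Lfw_a^{-1}$ sends $E_j$ to $E_i$ precisely when $\beta(a,\cdot)|_H=\chi$. These $a$ form a coset of $\Pi$.

The resulting $N^{p-1}$ maps are projectively distinct, because all the characters of $\Pi$ occur in $F$. Their set does not depend on $L$, since replacing $(L,a)$ by $(Lu_c,a+c)$ changes the map by a scalar. Tensor them with the identity of $\mathbb C^\nu$ and transport them by $J_i,J_j$. This defines a system of degree $N^{p-1}$.

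An element $\varphi\in\mathrm{MCG}_\partial(S)$ extends to $\Sigma$ by the identity. There is a unique projective operator $W_\varphi$ with $W_\varphi w_aW_\varphi^{-1}=w_{\varphi_*a}$; this is the Weil representation. Let $\varphi$ replace $(\rho,u)$ by $(\varphi\rho,u\circ\varphi_*^{-1})$, and transport $J$ along $f\mapsto fW_\varphi^{-1}$. This is an action on the indices, and it makes the system natural.

## 3.3 A system for even $N$

Let $N$ be even, so that $q$ has order $2N$. Fix a triangulation $\lambda_0$ and a basis (1) of $\mathsf E=\mathsf E_{\lambda_0}$. Define an extension $\mathsf B$ by adjoining $a_i/2$ and $b_i/2$ for $i\le g$, and new vectors $r_j^*$ whose only non-zero pairings are $\sigma(r_j,r_j^*)=1$. Adjoining halves is in the spirit of the square root algebra of [Hia10].

The central monomials of $\mathbb C_q[\mathsf B]$ are those with exponents in
$$N\mathsf E+\mathbb Z\mathbf 1+\textstyle\sum_j\mathbb ZNr_j^*.$$
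The irreducible representations have dimension $2^gN^{d+p-1}=N^m/\nu$, since $m=4g-4+2p$. Let $\mathbb T'=(\mathbb C^*)^{p-1}$ rescale the generators $X^{r_j^*}$. It acts transitively on the isomorphism classes of irreducible representations over a given $x$, with stabilizer of order $N^{p-1}$.

For each $\lambda$, choose a sequence of flips from $\lambda_0$ to $\lambda$. It embeds $\mathcal T_\lambda$ in $\mathbb C_q[\mathsf B]$ and gives a lift $\Theta_\lambda$ of $\Phi_{\lambda_0\lambda}$ which is a product of maps $\psi_c$. Then $\Theta_{\lambda\lambda'}=\Theta_\lambda^{-1}\Theta_{\lambda'}$ is a $\mathbb T'$-equivariant lift of $\Phi_{\lambda\lambda'}$, and Proposition 1.2 applies to it. These lifts satisfy $\Theta_{\lambda\lambda'}\Theta_{\lambda'\lambda''}=\Theta_{\lambda\lambda''}$.

Let $\xi$ be an irreducible representation of $\mathbb C_q[\mathsf B]$ over $x\in\mathcal X_\lambda$. Non-central monomials are traceless in $\xi$. By Lemma 1.3(2), $\xi|_{\mathcal T_\lambda}\otimes\mathbb C^\nu$ has the same character as a local representation $\rho$ over $x$. So there is an isomorphism $J$ from the former to the latter. As before, take as indices the continuous families of triples $(\rho,\xi,J)$, and put
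$$\mathscr M_{ij}=\{J_i(L\otimes1)J_j^{-1}:\ L\,(t\cdot\xi_j)(\cdot)\,L^{-1}=\xi_i\circ\Theta_{\lambda_i\lambda_j}\text{ for some }t\in\mathbb T'\}.$$
The representation $\xi_i\circ\Theta_{\lambda_i\lambda_j}$ is irreducible by its dimension. Hence exactly $N^{p-1}$ values of $t$ occur, and they give distinct operators. Continuity follows as in Section 2. Closure under composition follows from the equivariance and the composition rule of the lifts. This is a system of degree $N^{p-1}$.

All the upper bounds of Theorem B are now proved.

*Remark 3.2.* On the thrice-punctured sphere, $\sigma$ vanishes on $\mathsf E_\lambda$ and a local representation is the regular representation of $\mathcal T_\lambda(x)$. The bundle $\mathcal T$ then gives a system of degree one. So the exception in Theorem B(1) is necessary.

# 4 Minimality among the subsystems of $\mathscr L$

For $v\in\mathsf E_\lambda$, let $\sigma_v\colon\mathbb C^*\to\mathcal X_\lambda$ be the cocharacter $\sigma_v(z)(u)=z^{\sigma(v,u)}$. Both lower bounds come from the following discs, which pass through non-generic points.

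**Lemma 4.1.** *Let $e$ be an edge of $\lambda$ that can be flipped, and let $Z_e=\{x\in\mathcal X_\lambda:x(e)=-1\}$. The map*
$$m_e\colon S^1\times Z_e\to\mathcal X_\lambda,\qquad(z,x)\mapsto\sigma_e(z)x,$$
*extends to a continuous map $D^2\times Z_e\to\mathcal X$.*

*Proof.* Let $\lambda'$ be the flipped triangulation, and identify the two lattices by $\tau$. By (3), the gluing is $x=\sigma_e(1+x'(e))\,x'$. Choose an integral linear form $\delta$ with $\delta(e)=1$ and $\delta(\mathbf 1)=0$, and view it as a cocharacter.

Consider the map $D^2\times Z_e\to\mathcal X_{\lambda'}$ given by $x'=\delta(1-z/2)x$. It satisfies $1+x'(e)=z/2$. Its boundary, read in $\mathcal X_\lambda$, is $\sigma_e(z/2)\delta(1-z/2)x$, which is homotopic to $m_e$ in $\mathcal X_\lambda$. $\square$

**Theorem 4.2.** *A subsystem of $\mathscr L$ has degree at least $N^{p-1}N_2^{2g}$. If it is natural and $p\ge2$, its degree is $N^{2g+p-1}$.*

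*Proof.* We have $\mathscr M_{ii}(x)=B_{\rho_i(x)}(A)$ for a subgroup $A\subseteq H$. By (5), continuity and the connectedness of $\mathcal X$, this subgroup does not depend on $i$ or $x$. Each $\mathscr M_{ij}(x)$ is one $A$-orbit. Put $G=H/A$.

Let $\mathcal Y_\lambda$ be the torus of isomorphism classes of irreducible representations $\zeta$ of $\mathbb C_q[\mathsf S_\lambda]$. If $\zeta$ represents $\rho$, and $\rho$ lies over $x\in O_i$, consider the $G$-torsor $\mathscr L^{\rho_i(x)\rho}/A$. Different indices give torsors that are identified by $\mathscr M_{ij}$. Isomorphic choices of $\zeta$ give torsors that are identified by their unique projective isomorphism, which belongs to $\mathscr L$. We obtain a principal $G$-covering of $\mathcal Y_\lambda$.

For $v\in\mathsf S_\lambda$, consider the loop in $\mathcal Y_\lambda$ that multiplies the value of $X^{Nu}$ by $z^{\sigma(v,u)}$, for $z\in S^1$, and fixes the values of the $X^{1_T}$. Its monodromy defines a homomorphism $\omega_\lambda\colon\overline{\mathsf K}_\lambda\to G$. We claim the following, where $a$ is the unit of $\mathbb Z_N$ with $q^{2a}=e^{2\pi i/N}$.

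- (a) $\omega_\lambda(z_\gamma)=\pm a\gamma$ in $G$.
- (b) $\omega_\lambda(e)=0$ if $e$ can be flipped.
- (c) $\omega_{\lambda'}=\omega_\lambda\circ\tau$ for a flip.

The loop of $z_\gamma$ is traced by $\zeta_s(X^u)=e^{2\pi is[u](\gamma)/N}\zeta(X^u)$, for $0\le s\le1$. All these represent the same $\rho$, and $\zeta_1=(a\gamma)\cdot\zeta_0$. The isomorphism that closes the loop is $B_\rho(a\gamma)$, which proves (a).

For a flip, restrict the coverings to the subtori of normalized representations. Away from the divisor where $X^{Ne}=-1$, the lift $\Theta$ glues these subtori by formula (3), with $v\in\mathsf K_\lambda$. The isomorphism $\zeta'\cong\zeta\circ\Theta$ belongs to $\mathscr L$, so it glues the two coverings. The proof of Lemma 4.1 shows that the loop of $e$ bounds a disc in the union of the two subtori, which gives (b). On the region where $|X^{Ne}|<1$, the gluing is homotopic to the monomial map induced by $\tau$, which gives (c).

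Take $\lambda$ without self-folded triangles. By (b) and (4), there is a homomorphism $\omega\colon H_1(\overline S,P;\mathbb Z)\to G$ with $\omega_\lambda(v)=\omega([v])$. By (c), this formula holds for every triangulation. Now (a) and Lemma 1.3(3) give
$$2\,\omega(\gamma)=\pm a\gamma\quad\text{in }G,\qquad\text{for all }\gamma\in H_1(S;\mathbb Z).\tag{6}$$
Loops around punctures vanish in $H_1(\overline S,P;\mathbb Z)$, so $\Pi\subseteq A$. Also $G=2G$, so $G$ has odd order. Hence $|G|\le(N/N_2)^{2g}$, which is the first assertion.

Suppose that the system is natural and $p\ge2$. Then $\omega(\varphi_*\alpha)=\varphi_*\omega(\alpha)$ for all $\varphi$ and $\alpha$. Let $\gamma$ be a simple closed curve in $\overline S$. Choose two curves $\gamma',\gamma''$, isotopic to $\gamma$ in $\overline S$, that bound an annulus containing exactly one puncture. Let $\varphi$ be the Dehn twist along $\gamma'$ composed with the inverse twist along $\gamma''$.

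This $\varphi$ acts trivially on $H_1(\overline S;\mathbb Z)$, and hence on $G$. If $\alpha$ is an arc from another puncture to the chosen one, then $\varphi_*\alpha=\alpha\pm\gamma$. Therefore $\omega(\gamma)=0$. Simple closed curves generate the homology, so (6) gives $G=0$. $\square$

# 5 Minimality among all systems

In this section $p\ge2$ and $(g,p)\ne(0,3)$, so that $d\ge g+1$ in (1).

Fix a triangulation $\lambda$ in which every puncture has valence at least $3$. It can be obtained by stellar subdivisions of a tetrahedron, or of a one-vertex triangulation if $g\ge1$. Write $\mathsf E=\mathsf E_\lambda$. Every edge of $\lambda$ can be flipped.

If $e,f$ are consecutive edges of a triangle, then $\sigma(e,f)\in\{1,2\}$, because a cancellation would produce a puncture of valence $2$. The value $2$ occurs at most once in each triangle, since otherwise $S$ would be a once-punctured torus. Consequently:

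$(*)$ *Any two edges are joined by a chain of edges in which consecutive terms satisfy $\sigma(e,f)=\pm1$.*

## 5.1 A technical lemma

For $v\in\mathsf E$, let $\iota_v$ be the contraction of $\bigwedge^*\mathsf E_{\mathbb Q}$ with the linear form $\sigma(v,\cdot)$.

**Lemma 5.1.** *Let $\eta\in\bigwedge^n\mathsf E_{\mathbb Q}$ with $n\ge1$. If $e\wedge\iota_e\eta=0$ for every edge $e$, then $\iota_{v_1}\cdots\iota_{v_n}\eta=0$ for all $v_1,\dots,v_n\in\mathsf E$.*

*Proof.* The derivations $D_{uv}=u\wedge\iota_v+v\wedge\iota_u$ satisfy
$$[D_{uv},D_{ww}]=2\sigma(v,w)D_{uw}+2\sigma(u,w)D_{vw}.$$
We show that $D_{ef}\eta=0$ for all edges $e,f$, by induction on their distance in the connected graph defined by $\sigma\neq0$. Distance $0$ is the hypothesis. For distance $1$, use $[D_{ee},D_{ff}]=4\sigma(e,f)D_{ef}$. For larger distance, apply the formula with $u=e$, $w=f$, and $v$ the edge before $f$ on a shortest path.

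By linearity, $0=D_{\mathbf 1v}\eta=\mathbf 1\wedge\iota_v\eta$ for all $v$. Now apply $n-1$ further contractions, all of which kill $\mathbf 1$. $\square$

## 5.2 An invariant of bundles of matrix algebras

Let $\mathcal X'\to\mathcal X$ be a connected finite covering. The complement of $\mathcal X_\lambda$ is a proper analytic subset of each chart, so the preimage $\mathcal X'_\lambda$ of $\mathcal X_\lambda$ is connected. It is a torus, with character lattice $\mathsf E'\subset\mathsf E_{\mathbb Q}$, and $H^*(\mathcal X'_\lambda;\mathbb Z)=\bigwedge^*\mathsf E'$. The degree of the covering is the index of $\mathsf E+\mathbb Z\mathbf 1/N$ in $\mathsf E'$.

By Lemma 4.1 the loops $\sigma_e$ are null-homotopic in $\mathcal X$, so they lift to loops. This means that $\sigma(\mathsf E,\mathsf E')\subseteq\mathbb Z$. By $(*)$, every edge $e$ is then primitive in $\mathsf E'$. So the preimage $Z'_e$ of $Z_e$ is connected, and $H^1(Z'_e;\mathbb Z)=\mathsf E'/\mathbb Ze$. By the lifting criterion, Lemma 4.1 holds for $m_e\colon S^1\times Z'_e\to\mathcal X'$.

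An *Azumaya bundle of rank $r$* is a topological bundle of $r\times r$ matrix algebras.

**Proposition 5.2.** *To every Azumaya bundle $\mathcal A$ of rank $r$ on $\mathcal X'$ one can attach an element $t(\mathcal A)\in\mathbb Q/\mathbb Z$ with the following properties.*

1. *It is additive under tensor products and unchanged by passing to a further covering. It vanishes if $\mathcal A$ has locally constant transition functions.*
2. *If $\epsilon$ is a nowhere zero continuous idempotent section, then $t(\epsilon\mathcal A\epsilon)=t(\mathcal A)$.*
3. *The degree of $\mathcal X'\to\mathcal X$ is at least $(\operatorname{ord}t(\mathcal A))^{p-1}$.*
4. *Let $\ell$ be a prime dividing $N$, with valuation $v_\ell$. If $v_\ell(r)\le v_\ell(\nu)$, then $v_\ell(\operatorname{ord}t(\mathcal A))<v_\ell(N)$.*
5. *If $\mathcal A$ is a simple factor of the pull-back of $\mathcal T$, then $t(\mathcal A)$ has order $N$.*

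*Proof.* The group $H^3(\mathcal X'_\lambda;\mathbb Z)$ is torsion-free, so $\mathcal A=\operatorname{End}W$ over $\mathcal X'_\lambda$ for a vector bundle $W$. This bundle is unique up to tensoring with a line bundle. Put
$$\theta=c_1(W)/r,\qquad\kappa=\operatorname{ch}(W)\exp(-\theta).$$

Since $m_e^*\mathcal A$ extends over $D^2\times Z'_e$, it is a pull-back from $Z'_e$. Hence there is a line bundle $\mathcal N$ with
$$m_e^*W\cong\operatorname{pr}^*(W|_{Z'_e})\otimes\mathcal N.\tag{7}$$
For any class $\eta$, the Künneth component of $m_e^*\eta$ along $S^1$ is the restriction of $\iota_e\eta$ to $Z'_e$. The kernel of the restriction is the ideal generated by $e$. So (7) gives
$$e\wedge\iota_e\kappa=0,\qquad\iota_e\theta\in t_ee+\mathsf E',$$
for a unique $t_e\in\mathbb Q/\mathbb Z$, which does not depend on $W$.

Since $\iota_f\iota_e\theta=-\iota_e\iota_f\theta$, we have $(t_e-t_f)\sigma(e,f)=0$ in $\mathbb Q/\mathbb Z$. By $(*)$, all the $t_e$ are equal. We call their common value $t=t(\mathcal A)$. By linearity,
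$$\iota_v\theta\in tv+\mathsf E'\qquad\text{for all }v\in\mathsf E.\tag{8}$$

Let $j\colon\mathsf E\otimes S^1\to\mathcal X'_\lambda$ be the homomorphism of tori sending the loop $v$ to the loop $\sigma_v$. By Lemma 5.1 and (8),
$$\operatorname{ch}(j^*W)=r\exp(j^*\theta),\qquad j^*\theta\equiv-t\sigma\ \text{ modulo integral classes}.\tag{9}$$
By $(*)$, the second formula determines $t$.

(1) The first two assertions follow from the definition. If the transition functions are locally constant, then $j^*\mathcal A$ is trivial, because the loops $\sigma_e$ are null-homotopic in $\mathcal X'$. So $j^*\theta$ is integral and $t=0$.

(2) The idempotent also extends over $D^2\times Z'_e$, so (7) can be chosen to preserve it. Then (7) holds for $\epsilon W$ with the same $\mathcal N$. The difference $\eta$ of the classes $\theta$ of $W$ and of $\epsilon W$ therefore satisfies $e\wedge\iota_e\eta=0$ for all $e$. By Lemma 5.1, $j^*\eta=0$.

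(3) The vectors $r_i$ of (1) lie in the radical, so (8) gives $tr_i\in\mathsf E'$. These $p-1$ elements generate a group of order $(\operatorname{ord}t)^{p-1}$ modulo $\mathsf E+\mathbb Z\mathbf 1/N$.

(4) On a torus, Chern characters are integral, and so are the exponentials of integral $2$-classes. Let $\tilde t\in\mathbb Q$ lift $t$. By (9), the class $r\exp(-\tilde t\sigma)$ is integral. Evaluating it on the subtorus spanned by $a_1,b_1,\dots,a_{g+1},b_{g+1}$ gives
$$r\,\tilde t\,(2\tilde t)^g\in\mathbb Z.$$
If $v_\ell(\operatorname{ord}t)\ge v_\ell(N)$, it follows that
$$v_\ell(r)\ge v_\ell(N)+g\,(v_\ell(N)-v_\ell(2))=v_\ell(N)+v_\ell(\nu)>v_\ell(\nu).$$

(5) Choose edges with $\sigma(e,f)=1$, and let $\pi$ be the simple module of $\mathcal A$ at the base point. Over the $2$-torus spanned by $\sigma_e$ and $\sigma_f$, the simple modules are
$$\pi_{s,s'}(X^v)=\exp\big(2\pi i\,\sigma(se+s'f,v)/N\big)\,\pi(X^v),\qquad(s,s')\in[0,1]^2.$$
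Opposite sides of the square are identified by conjugation with $\pi(X^{ae})$ and $\pi(X^{af})$, where $q^{2a}=\exp(2\pi i/N)$. So the restriction of $\mathcal A$ to this torus is flat, and its two monodromies have commutator $q^{2a^2}$.

For a flat projective bundle on a $2$-torus, this commutator equals $\exp(\pm2\pi i\deg W/r)$. Since $q^{2a^2}$ has order $N$, formula (9) shows that $t$ has order $N$. $\square$

## 5.3 The lower bound

**Theorem 5.3** (Minimality Theorem). *Every system has degree at least $N^{p-1}$.*

*Proof.* Let $\mathscr M$ be a system of degree $k$. Near a point of $O_i$, write $V=V_i$, and let $M\subset\mathrm{SL}(V)$ be the preimage of $\mathscr M_{ii}(x)$. It is a finite group commuting with $\rho_i(x)$. By continuity it is locally constant as an abstract group, and its action on $V$ varies continuously.

Call an irreducible representation of $M$ *genuine* if the scalar matrices in $M$ act by the same scalars. The squares of the dimensions of the genuine representations add up to $k$, so there are at most $k$ of them. The elements of $\mathscr M_{ij}$ identify the groups $M$ up to inner automorphisms. Hence the genuine representations form a covering
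$$\mathcal I\to\mathcal X\quad\text{of degree at most }k.$$

For $n\ge1$, the algebras $\operatorname{End}(V^{\otimes n})^M$ glue to a bundle over $\mathcal X$, because all the elements of $\mathscr M_{ij}$ induce the same map on invariants. If $n\equiv1$ modulo $\dim V$, all the constituents $\chi$ of $V^{\otimes n}$ are genuine. The simple factor
$$\mathcal E^{(n)}_\chi=\operatorname{End}\operatorname{Hom}_M(\chi,V^{\otimes n})$$
is then an Azumaya bundle on the component of $\mathcal I$ containing $\chi$. By Proposition 5.2(3), it suffices to find $n$ and $\chi$ for which $N$ divides the order of $t(\mathcal E_\chi^{(n)})$.

We compute the invariants on a connected finite covering of $\mathcal X$ that trivializes both $\mathcal I$ and the covering of simple factors of $\mathcal T$. Fix a simple factor $\mathcal A_\pi$ of $\mathcal T$, with module $\pi$.

**One prime at a time.** The $\pi$-isotypic part of $V$ is $\bigoplus_\chi\pi\otimes\chi\otimes W_\chi$, for some multiplicity spaces $W_\chi$. By Lemma 1.3(3),
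$$\sum_\chi\dim\chi\cdot\dim W_\chi=\nu.$$
For each prime $\ell\mid N$ there is therefore a $\chi_\ell$ with $W_{\chi_\ell}\ne0$ and $v_\ell(\dim W_{\chi_\ell})\le v_\ell(\nu)$.

The unit of $\mathcal A_\pi$ gives an idempotent section $\epsilon$ of $\mathcal E^{(1)}_{\chi_\ell}$. We have $\epsilon\,\mathcal E^{(1)}_{\chi_\ell}\,\epsilon=\mathcal A_\pi\otimes\mathcal W_\ell$, where the centralizer $\mathcal W_\ell$ is an Azumaya bundle of rank $\dim W_{\chi_\ell}$. By Proposition 5.2(1) and (2),
$$t_\ell:=t(\mathcal E^{(1)}_{\chi_\ell})=t(\mathcal A_\pi)+t(\mathcal W_\ell).$$
By Proposition 5.2(4) and (5), the $\ell$-primary part of $t_\ell$ has order exactly $\ell^{v_\ell(N)}$.

**Combining the primes.** Choose positive integers $n_\ell$ congruent to $1$ modulo a high power of $\ell$, and to $0$ modulo high powers of the other primes dividing $N$. Then $n=\sum n_\ell$ is congruent to $1$ modulo $\dim V=N^m$, and $N$ divides the order of $\sum n_\ell t_\ell$.

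Let $\chi$ be an irreducible constituent of $Q=\bigotimes_\ell\chi_\ell^{\otimes n_\ell}$. The tensor product of the corresponding isotypic projectors of $V$ gives a non-zero idempotent section $\epsilon'$ of $\mathcal E^{(n)}_\chi$, and
$$\epsilon'\,\mathcal E_\chi^{(n)}\,\epsilon'=\operatorname{End}\operatorname{Hom}_M(\chi,Q)\otimes\bigotimes_\ell\big(\mathcal E^{(1)}_{\chi_\ell}\big)^{\otimes n_\ell}.$$
The first factor is built from the group algebra of $M$ alone, so it has locally constant transition functions. By Proposition 5.2(1) and (2),
$$t(\mathcal E^{(n)}_\chi)=\sum_\ell n_\ell t_\ell.$$
Its order is divisible by $N$, and therefore $k\ge N^{p-1}$. $\square$

For $p=1$ the bound $N^{p-1}$ is trivial. Together with Section 3 and Theorem 4.2, this completes the proof of Theorem B.

# 6 Invariants of diffeomorphisms

Let $\mathscr M$ be a natural system, and let $\varphi\in\mathrm{MCG}_\partial(S)$ fix a point $x\in O_i$. For instance, $\varphi$ may be pseudo-Anosov, with $x$ given by the hyperbolic holonomy of its mapping torus and any admissible load. Set
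$$I(\varphi,x)=\mathscr M_{i,\varphi i}(x)\subset\mathrm{PGL}(V_i).$$

**Corollary 6.1.** *The conjugacy class of the set $I(\varphi,x)$ does not depend on $i$, and $I(\varphi\varphi',x)=I(\varphi,x)I(\varphi',x)$ on the stabilizer of $x$. In particular:*

1. *the invariant of [Maz16, Section 5] is defined at every fixed point, generic or not;*
2. *for odd $N$, Section 3.2 gives an invariant consisting of $N^{p-1}$ operators;*
3. *for odd $N$ and $p=1$, Section 3.1 selects one element of Mazzoli's set, canonically up to conjugacy, and these elements form a projective representation of the stabilizer of $x$.*

*Proof.* Any $K\in\mathscr M_{ji}(x)=\mathscr M_{\varphi j,\varphi i}(x)$ conjugates $\mathscr M_{i,\varphi i}(x)$ to $\mathscr M_{j,\varphi j}(x)$. The product formula follows from $\mathscr M_{i,\varphi'i}(x)=\mathscr M_{\varphi i,\varphi\varphi'i}(x)$. Apply this to $\mathscr L$ and to the two systems of Sections 3.2 and 3.1. $\square$

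# A Proof of Proposition 1.2

**Reduction to one lattice.** Identify all the lattices along the sequence of flips by the maps $\tilde\tau$, and write $\mathsf E$ for the edge lattice. The lift becomes $\Theta=\psi_{c_1}\cdots\psi_{c_n}$, where $c_i\in\mathsf E$ is the $i$-th flipped edge.

By induction on $n$, we have $\Theta(X^v)=X^vG_v$. Here $G_v$ lies in the fraction ring of $\mathcal T_\lambda$ and depends only on the linear form $\sigma(v,\cdot)|_{\mathsf E}$. We must show that $G_v\in\mathcal T_\lambda[\Delta^{-1}]$. It is enough to treat one extension in which every integral linear form occurs. We take the unimodular lattice
$$\mathsf B=\mathsf E\oplus\mathsf E^*,\qquad\sigma\big((u,\alpha),(u',\alpha')\big)=\sigma(u,u')+\alpha'(u)-\alpha(u').$$

**Flips are mutations.** The *mutation* of a basis $(e_j)$ at $e_k$ is the basis
$$e_k'=-e_k,\qquad e'_j=e_j+\max(\sigma(e_k,e_j),0)\,e_k\quad(j\neq k).\tag{10}$$
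If $\gamma$ is the inner edge of a self-folded triangle, let $\hat\gamma$ be the sum of $\gamma$ and the enclosing edge. For the other edges let $\hat\gamma=\gamma$. We check that a flip at $e$ mutates the basis $(\hat\gamma)$ at $\hat e=e$.

Suppose that an edge $\gamma\ne e$ carries $a$ of the sides $s_2,s_4$ and $b$ of the sides $s_1,s_3$. Then $\tau(\gamma)=\gamma+ae$ and $\sigma(e,\gamma)=a-b$. So $\gamma$ obeys (10) unless $a=b=1$.

In that case, $\gamma$ is an inner edge in exactly one of the two triangulations, and it is enclosed by the diagonal. The vector $\hat\gamma$ is then unchanged by the flip, as (10) requires. Finally, the inner edge of a self-folded triangle outside the square is unchanged and orthogonal to $e$. Its enclosing edge obeys (10), so their sum does too.

**The Laurent phenomenon.** Complete $(\hat\gamma)$ to a basis $(e_j)$ of $\mathsf B$, and mutate it along the sequence. At each stage, let $(f_j)$ be the dual basis, with $\sigma(e_i,f_j)=\delta_{ij}$. A mutation at $e_k$ changes only $f_k$, and $\psi_{e_k}$ fixes $X^{f_j}$ for $j\neq k$. Moreover
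$$f'_k=-f_k+\sum_j\max(\sigma(e_k,e_j),0)f_j,\qquad\psi_{e_k}(X^{f'_k})=X^{f'_k}+X^{f'_k+e_k}.$$
Since $e_k=\sum_j\sigma(e_j,e_k)f_j$, this is the exchange relation of a quantum seed in the sense of [BZ05].

From now on let $(f_j)$ be the final dual basis. The elements $A_j=\Theta(X^{f_j})$ are quantum cluster variables. By [BZ05, Corollary 5.2], every quantum cluster variable is a Laurent polynomial in the initial ones, with coefficients in $\mathbb Z[q^{\pm1}]$. This is stated for an indeterminate $q$. The exchange relations specialize and determine the variables in the domain $\mathbb C_q[\mathsf B]$, so $A_j\in\mathbb C_q[\mathsf B]$.

**The denominators.** It remains to invert the $A_j$. Let $y_i$ be the shear-bend coordinate of the $i$-th flipped edge, as a rational function of the initial coordinates. By (2),
$$A_j^N=X^{Nf_j}F_j,\qquad F_j=\prod_{i=1}^n(1+y_i)^{\sigma(f_j,c_i)}.$$

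Let $D$ be a prime divisor of the torus of initial shear-bend coordinates. For a triangulation $\mu$ in the sequence, put
$$o(\mu)=\sum_{\gamma\in\mu}\operatorname{ord}_D(\Delta_\gamma)\,\gamma\in\mathsf E.$$
Consider the $i$-th flip $\mu\to\mu'$. Up to units, its cross-ratio $y_i$ equals $\Delta_{s_1}\Delta_{s_3}/\Delta_{s_2}\Delta_{s_4}$. By the Ptolemy relation, $1+y_i$ equals $\Delta_e\Delta_{e'}/\Delta_{s_2}\Delta_{s_4}$ up to units. The definition of $\tau$ then gives
$$o(\mu)-o(\mu')=\operatorname{ord}_D(1+y_i)\,c_i.$$
Summing over the sequence, and using $o(\lambda)=0$, we find
$$\operatorname{ord}_DF_j=-\sigma(f_j,o(\lambda')).$$
This vanishes unless $D\subseteq\{\Delta=0\}$. Hence $F_j$ becomes a unit once $\Delta$ is inverted, and
$$A_j^{-1}=A_j^{N-1}F_j^{-1}X^{-Nf_j}\in\mathbb C_q[\mathsf B][\Delta^{-1}].$$

The $X^{\pm f_j}$ generate $\mathbb C_q[\mathsf B]$, so every $G_v$ lies in $\mathbb C_q[\mathsf B][\Delta^{-1}]$. It has degree zero for the grading by $\mathsf B/\mathsf E$, so it lies in $\mathcal T_\lambda[\Delta^{-1}]$. $\square$

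# References

[BB18] S. Baseilhac and R. Benedetti, *On the quantum Teichmüller invariants of fibred cusped 3-manifolds*, Geom. Dedicata 197 (2018); arXiv:1704.05667.

[BBL07] H. Bai, F. Bonahon and X. Liu, *Local representations of the quantum Teichmüller space*, arXiv:0707.2151.

[BL07] F. Bonahon and X. Liu, *Representations of the quantum Teichmüller space and invariants of surface diffeomorphisms*, Geom. Topol. 11 (2007).

[BZ05] A. Berenstein and A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

[CF99] L. Chekhov and V. Fock, *A quantum Teichmüller space*, Theoret. and Math. Phys. 120 (1999).

[FG09] V. Fock and A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[GY26] S. Garoufalidis and T. Yu, *A relation between the Baseilhac-Benedetti and the Bonahon-Liu-Wong-Yang invariants*, arXiv:2601.03554.

[Hia10] C. Hiatt, *Quantum traces in quantum Teichmüller theory*, Algebr. Geom. Topol. 10 (2010).

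[Hot23] J. Hotchkiss, *The period-index problem for complex tori*, arXiv:2301.09293.

[Ish25] T. Ishibashi, *Cyclic quantum Teichmüller theory*, arXiv:2501.02316.

[Ish26] T. Ishibashi, *Phases in the cyclic quantum dilogarithm: correction to "Cyclic quantum Teichmüller theory"*, arXiv:2610.23572.

[Kas98] R. Kashaev, *Quantization of Teichmüller spaces and the quantum dilogarithm*, Lett. Math. Phys. 43 (1998).

[Liu09] X. Liu, *The quantum Teichmüller space as a noncommutative algebraic object*, J. Knot Theory Ramifications 18 (2009).

[Maz16] F. Mazzoli, *Intertwining operators of the quantum Teichmüller space*, arXiv:1610.06056.

[NTY20] B. Nguyen, K. Trampel and M. Yakimov, *Root of unity quantum cluster algebras and discriminants*, arXiv:2012.02314.

[Tou18] J. Toulisse, *Irreducible decomposition for local representations of quantum Teichmüller space*, Pacific J. Math. 294 (2018).
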